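\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf A complete graphical criterion for principal stratification analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under monotonicity, causal effects within principal strata are identified by principal score weighting if principal ignorability holds, and by the instrumental variable formula if the exclusion restriction holds. Both conditions are only sufficient. We give a necessary and sufficient condition, stated in terms of a causal graph. The graph may contain unmeasured confounders and post-treatment covariates, the treatment need not be randomized, and the intermediate variable may have any finite number of ordered levels. The two classical formulas are special cases, and the condition also covers graphs that imply neither principal ignorability nor the exclusion restriction. Whenever an effect is identified, it equals a weighted mean of the outcome with weights that do not involve the outcome. When the condition fails, identification fails for almost every model in a natural family. The necessity result requires either a direct arrow from the treatment to the intermediate variable or at least three levels for each variable between them. An example shows that this requirement cannot simply be dropped.

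\medskip
\noindent\textbf{Keywords:} Causal graph; Completeness; Exclusion restriction; Monotonicity; Principal ignorability; Principal score; Recanting district.
\end{abstract}

\section{Identification with Intermediate Variables}\label{sec:intro}

Many studies record a variable that responds to the treatment and precedes the outcome, such as compliance, survival or a surrogate marker. Frangakis and Rubin (2002) classify units by the pair of potential values of this variable. The resulting principal strata are latent, so effects within them are not identified by randomization alone.

Two routes to identification are standard for a binary intermediate variable, and both assume monotonicity. Angrist et al.\ (1996) add the exclusion restriction. Ding and Lu (2017, Proposition 2) add principal ignorability given pretreatment covariates, and obtain weights that can be built before the outcomes are seen. Jiang et al.\ (2022) extend the second route to unconfounded observational studies. Later work relaxes its assumptions through sensitivity parameters or bounds (Tong et al., 2025; Chen et al., 2026; Park et al., 2026). These results leave open which other causal structures permit identification, and which rule it out.

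Graphical theory answers such questions completely when no functional restriction is imposed. This is so for total effects (Tian and Pearl, 2002; Huang and Valtorta, 2006; Shpitser and Pearl, 2006), path-specific effects (Avin et al., 2005; Shpitser, 2013) and general counterfactuals (Shpitser and Pearl, 2008; Correa et al., 2021). Their impossibility theorems do not carry over to monotone models, as the two classical formulas show. Maiti et al.\ (2025) give a sound identification algorithm that exploits monotonicity. As far as we know, no matching impossibility theorem has been available for principal causal effects.

We give a criterion that is both sufficient and necessary under monotonicity. For a randomized experiment with a binary intermediate variable it has a short form: all three principal causal effects are identified if the graph has no recanting district, and otherwise none of them is. The sufficiency proof reduces the problem to the formulas of Tian and Pearl (2002) and Shpitser (2013). Related reductions, from principal strata to mediation and to separable effects, appear in Forastiere et al.\ (2018) and Stensrud et al.\ (2023). The main new part is necessity. We construct monotone models that have exactly the same observed distribution and different principal causal effects. The construction perturbs hidden variables along a tree, in the spirit of Evans (2018).

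Section \ref{sec:setup} sets up the model and Section \ref{sec:main} states the criterion. Section \ref{sec:rct} gives explicit weights for randomized experiments. Section \ref{sec:examples} applies the results, and Section \ref{sec:discussion} lists what remains open. All proofs are in the supplementary material.

\section{Potential Outcomes, Graphs and Principal Strata}\label{sec:setup}

The set $V$ of observed variables contains a treatment $Z\in\{0,1\}$, an intermediate variable $S\in\{0,\ldots,K\}$ with $K\ge1$, and a real outcome $Y$. The other variables may precede or follow the treatment. Let $G$ be a graph on $V$ with arrows $\to$ that form no cycle and with bidirected edges $\leftrightarrow$ that represent unmeasured confounding. We suppose that $Z$ is an ancestor of $S$ and that $Y$ is not. Write $\pa(v)$ for the parents of $v$, and $G[F]$ for the subgraph induced by $F\subseteq V$.

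\begin{assumption}[Structural Equations]\label{as:sem}
Each $v\in V$ is a function $f_v$ of its parents and an error $E_v$. If $F$ and $F'$ are disjoint and no bidirected edge joins them, then $(E_v)_{v\in F}$ and $(E_v)_{v\in F'}$ are independent.
\end{assumption}

\begin{assumption}[Positivity]\label{as:pos}
Each variable takes finitely many values, at least two, and every joint configuration has positive probability.
\end{assumption}

Section \ref{sec:rct} allows continuous covariates and outcomes. Fixing variables in the equations defines the potential values $S(z)$, $Y(z,s)$ and $Y(z)=Y\{z,S(z)\}$. The principal stratum is $U=\{S(1),S(0)\}$. For $u=(s_1,s_0)$ with $\pi_u=\Pr(U=u)>0$, the principal causal effect is
\[
ACE_u=E\{Y(1)-Y(0)\mid U=u\}=E(\tau_u\mid U=u),\qquad \tau_u=Y(1,s_1)-Y(0,s_0).
\]

\begin{assumption}[Monotonicity]\label{as:mono}
$S(1)\ge S(0)$ almost surely.
\end{assumption}

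We treat the problem both with and without Monotonicity. Fix the graph and the state spaces. We call $ACE_u$ \emph{identified} if any two models that satisfy the maintained assumptions, have $\pi_u>0$, and give the same distribution of $V$ also give the same $ACE_u$.

A \emph{mediator} is an interior vertex of a directed path from $Z$ to $S$. The next assumption is used only to prove that identification fails.

\begin{assumption}[No Binary Bottleneck]\label{as:rich}
At least one of the following holds: (I) every mediator takes at least three values; (II) $G$ contains the arrow $Z\to S$.
\end{assumption}

Condition (II) only says that a direct effect of $Z$ on $S$ has not been ruled out.

\section{A Necessary and Sufficient Condition for Identification}\label{sec:main}

\subsection{Districts, Hedges and Regular Strata}

Define
\begin{align*}
A&=\{v: \text{$v$ has a directed path to $S$ that does not contain $Z$}\},\\
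B&=\{v: \text{$v$ has a directed path to $Y$ that contains neither $Z$ nor $S$}\}.
\end{align*}
Paths of length zero count, so $S\in A\setminus B$ and $Y\in B\setminus A$. The equations in $A$ determine $S(z)$, and those in $B$ determine $Y(z,s)$. The two sets are \emph{linked} if they intersect or a bidirected edge joins them. Informally, $S$ and $Y$ then have a common cause other than $Z$, measured or not.

A district of $G[F]$ is a connected component of its bidirected edges. Without qualification, a \emph{district} is a district of $G[A\cup B]$. We adapt two standard notions (Shpitser and Pearl, 2006; Shpitser, 2013).
\begin{itemize}
\item A district is \emph{recanting} if it contains a child of $Z$ that lies in $A$ and a child of $Z$ that lies in $B$. These may be the same variable, which is then called a \emph{witness}.
\item A set $F\supsetneq D$ is a \emph{hedge} for the district $D$ if the bidirected edges of $G[F]$ connect $F$, and every vertex of $F$ has a directed path to $D$ within $F$.
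\end{itemize}

Under Monotonicity, some strata have an indicator $\one(U=u)$ that equals a linear expression $I_u$ in single-arm events:
\[
I_{00}=\one\{S(1)=0\},\qquad I_{KK}=\one\{S(0)=K\},\qquad I_{10}=S(1)-S(0)\ \text{ if }K=1 .
\]
We call these strata \emph{regular}. Thus all three strata are regular when $S$ is binary, and only the two extreme strata are regular when $K\ge2$. Without Monotonicity, no stratum is called regular.

Let $\Psi(z,z',s)=E[Y(z,s)\one\{S(z')=s\}]$. For a regular stratum, $\pi_u=E(I_u)$, and $N_u=\pi_uACE_u=E(I_u\tau_u)$ is given by
\begin{equation}\label{eq:N}
\begin{aligned}
N_{00}&=\Psi(1,1,0)-\Psi(0,1,0),\\
N_{KK}&=\Psi(1,0,K)-\Psi(0,0,K),\\
N_{10}&=\Psi(1,1,1)-\Psi(1,0,1)-\Psi(0,0,0)+\Psi(0,1,0)\qquad(K=1).
\end{aligned}
\end{equation}

\subsection{The Criterion}

\begin{proposition}\label{prop:main}
Suppose Assumptions \ref{as:sem}, \ref{as:pos} and \ref{as:rich} hold, with or without Monotonicity. Let $u=(s_1,s_0)$, with $s_1\ge s_0$ if Monotonicity is assumed. Then $ACE_u$ is identified if and only if at least one of the following holds:
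\begin{enumerate}
\item[(a)] $Z$ has no child in $B$, and either $s_1=s_0$ or $S$ has no child in $B$;
\item[(b)] $A$ and $B$ are not linked, and no district contained in $B$ has a hedge;
\item[(c)] $u$ is regular, no district is recanting, and no district has a hedge.
\end{enumerate}
The ``if'' part does not need Assumption \ref{as:rich}.
\end{proposition}

In case (a) the effect is zero. In case (b) the stratum is independent of $\tau_u$, so $ACE_u$ is an ordinary effect of intervening on $(Z,S)$. Case (c) is exactly what Monotonicity adds. All three conditions can be checked in polynomial time.

The proposition also limits what can be done for an ordinal $S$. Suppose $K\ge2$ and $S$ and $Y$ share even one measured cause. Apart from effects that vanish by (a), only the two extreme strata can then have identified effects.

The next result shows that the outcome-free form of the principal score weights is general. Let $W$ collect $S$ and the ancestors of $S$ or $Y$, other than $Y$ itself.

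\begin{proposition}\label{prop:weights}
Under Assumptions \ref{as:sem} and \ref{as:pos}, if (a), (b) or (c) holds, then $ACE_u=E\{w_u(W)Y\}$ for a function $w_u$ determined by the distribution of $W$ alone.
\end{proposition}

Failure of the criterion is not confined to exceptional distributions. Give each bidirected edge a hidden variable with a fixed finite number of values, at least two. Given the hidden variables adjacent to it, let each vertex independently draw a map from its parents' values to its own. Section A.2 specifies the allowed maps, which enforce Monotonicity when it is assumed. These models are indexed by a product of simplices $\Theta$.

\begin{proposition}\label{prop:generic}
In the setting of Proposition \ref{prop:main}, suppose (a), (b) and (c) all fail. For Lebesgue-almost every $\theta\in\Theta$, there is a family of models with the same observed distribution as $\theta$ in which $ACE_u$ ranges over an interval of positive length. Moreover:
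\begin{enumerate}
\item[(i)] under condition (I), every $f_v$ in these models can be taken nondecreasing in all its parents, provided $s_1\ge s_0$ and Monotonicity is assumed;
\item[(ii)] if $A$ and $B$ are linked, and $u$ is not regular or some district is recanting, the models can be taken to agree under every intervention on every subset of $V$.
\end{enumerate}
\end{proposition}

By (i), assuming that all other mechanisms are also increasing identifies nothing more. By (ii), experiments that set the values of observed variables cannot overcome a recanting district.

\section{Principal Score Weights in Randomized Experiments}\label{sec:rct}

In this section $S$ is binary and $Z$ is randomized, meaning that it has no parents and no bidirected edges.

\paragraph{Under Monotonicity}
Randomization excludes hedges, which gives the following dichotomy.

\begin{corollary}\label{cor:rct}
Under Assumptions \ref{as:sem}--\ref{as:rich}, if no district is recanting, then $ACE_{11}$, $ACE_{10}$ and $ACE_{00}$ are all identified. Otherwise none of them is.
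\end{corollary}

For explicit weights, order $A\cup B$ so that parents precede children and $Y$ is last. Let $q_z(v\mid\cdot)$ be the conditional density of $v$ given its predecessors in arm $Z=z$. Let $C$ be the union of the districts that contain a child of $Z$ lying in $A$, and let $\bar C=(A\cup B)\setminus C$. For a set $F$ that does not contain $Y$, put
\[
\Lambda_F=\prod_{v\in F}\frac{q_0(v\mid\cdot)}{q_1(v\mid\cdot)} .
\]

\begin{proposition}\label{prop:rct}
Suppose Assumption \ref{as:sem} and Monotonicity hold and no district is recanting. Let the variables and errors take values in standard Borel spaces. Suppose that $Y(0)$ and $Y(1)$ are integrable, and that the laws of $(A\cup B)\setminus\{Y\}$ in the two arms are mutually absolutely continuous. If $Y\notin C$, then
\[
\Psi(1,0,1)=E(\Lambda_C\,SY\mid Z=1),\qquad \Psi(0,1,0)=E\{\Lambda_C^{-1}(1-S)Y\mid Z=0\}.
\]
If $Y\in C$, then
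\[
\Psi(1,0,1)=E(\Lambda_{\bar C}^{-1}SY\mid Z=0),\qquad \Psi(0,1,0)=E\{\Lambda_{\bar C}(1-S)Y\mid Z=1\}.
\]
\end{proposition}

The remaining terms in \eqref{eq:N} are $\Psi(z,z,s)=E\{Y\one(S=s)\mid Z=z\}$. With $p_z=\Pr(S=1\mid Z=z)$, the proportions are $\pi_{11}=p_0$, $\pi_{10}=p_1-p_0$ and $\pi_{00}=1-p_1$. The formula for $ACE_{11}$ uses $Y$ only when $S=1$, so it applies to truncation by death.

\paragraph{Under Strong Monotonicity}
The same criterion governs one-sided noncompliance.

\begin{proposition}\label{prop:strong}
Suppose Assumption \ref{as:sem} holds, $G$ contains $Z\to S$, and $S(0)=0$. Suppose Positivity holds except for the configurations with $(Z,S)=(0,1)$. If no district is recanting, then $ACE_{10}$ and $ACE_{00}$ are both identified. Otherwise neither is.
\end{proposition}

\section{Applications of the Criterion}\label{sec:examples}

All examples have a binary $S$ and assume Monotonicity.

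\begin{example}[Principal ignorability]
Take $Z\to S\to Y$, $Z\to Y$, $X\to S$ and $X\to Y$. Every district is a single vertex, and $C=\{S\}$. With $p_z(X)=\Pr(S=1\mid Z=z,X)$, the weights in Proposition \ref{prop:rct} are $p_0(X)/p_1(X)$ on $\{S=1\}$ and $\{1-p_1(X)\}/\{1-p_0(X)\}$ on $\{S=0\}$. These are the principal score weights of Ding and Lu (2017, Proposition 2), before normalization.
\end{example}

\begin{example}[Exclusion restriction]
Take $Z\to S\to Y$ and $S\leftrightarrow Y$. Then $C=\{S,Y\}$ and $\Lambda_{\bar C}=1$. Proposition \ref{prop:rct} gives $ACE_{11}=ACE_{00}=0$ and the instrumental variable formula for $ACE_{10}$.
\end{example}

\begin{example}[Neither assumption]
In the influenza study of Hirano et al.\ (2000), the encouragement $Z$ might prompt precautions other than the vaccination $S$. Suppose these precautions $M$ were recorded, and take $Z\to S\to Y$, $Z\to M\to Y$, $S\to M$ and $S\leftrightarrow Y$. The graph implies neither principal ignorability nor the exclusion restriction. Its districts are $\{S,Y\}$ and $\{M\}$, and neither is recanting. All three effects are identified; for instance,
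\[
ACE_{11}=E\left[\left\{\frac{q_1(M\mid S=1)}{q_0(M\mid S=1)}-1\right\}Y\;\Big|\;Z=0,S=1\right].
\]
If we add $M\leftrightarrow S$, $M\leftrightarrow Y$, $M\to S$ in place of $S\to M$, or $Z\to Y$, a district becomes recanting and all three effects are lost.
\end{example}

\begin{example}[Confounded assignment]
Take $Z\to M\to S\to Y$, with bidirected edges between every pair among $Z$, $S$ and $Y$. The districts are $\{M\}$ and $\{S,Y\}$. Neither is recanting and neither has a hedge. Hence $ACE_{10}$ is identified, although $Z$ is confounded with both $S$ and $Y$.
\end{example}

\begin{example}[Assumption \ref{as:rich} cannot be dropped]\label{eg:binary}
Take $Z\to M\to S\to Y$, $Z\leftrightarrow M$ and $S\leftrightarrow Y$. The district $\{M\}$ has the hedge $\{Z,M\}$. So $ACE_{10}$ is not identified if $M$ has at least three values.

Now let $M$ be binary. Let $\Delta_M$ be the unit-level effect of $Z$ on $M$, and $\Delta_S$ that of $M$ on $S$. Then $I_{10}=\Delta_M\Delta_S$, and $\Delta_M$ is independent of $(\Delta_S,\tau_{10})$. Therefore $ACE_{10}=E(\Delta_S\tau_{10})/E(\Delta_S)$, which is the instrumental variable ratio with instrument $M$. The effect is identified although the criterion fails. Hern\'an and Robins (2006) discuss a related phenomenon for surrogate instruments.
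\end{example}

\section{Discussion}\label{sec:discussion}

The criterion replaces two separate sufficient conditions by one necessary and sufficient condition. It is a statement about structural equations with independent errors. Like principal ignorability, these involve cross-world independence that data cannot verify, so sensitivity analysis remains advisable.

Two identification problems are left open. The first arises when $Z$ has no direct arrow to $S$ and some mediator is binary. Our conditions are then still sufficient, but Example \ref{eg:binary} shows that they need not be necessary. The second is Strong Monotonicity with a confounded treatment. We have also not studied efficient estimation, or sharp bounds when the criterion fails.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Angrist, J. D., Imbens, G. W. and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. \emph{J. Am. Statist. Assoc.} 91, 444--455.
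\item Avin, C., Shpitser, I. and Pearl, J. (2005). Identifiability of path-specific effects. \emph{Proc. IJCAI}.
\item Chen, X., Harhay, M. O. and Li, F. (2026). Beyond principal ignorability: Sharp sensitivity bounds for principal stratification. arXiv:2606.01669.
\item Correa, J. D., Lee, S. and Bareinboim, E. (2021). Nested counterfactual identification from arbitrary surrogate experiments. \emph{Proc. NeurIPS}.
\item Ding, P. and Lu, J. (2017). Principal stratification analysis using principal scores. \emph{J. R. Statist. Soc. B} 79, 757--777. arXiv:1602.01196.
\item Evans, R. J. (2018). Margins of discrete Bayesian networks. \emph{Ann. Statist.} 46, 2623--2656.
\item Forastiere, L., Mattei, A. and Ding, P. (2018). Principal ignorability in mediation analysis: through and beyond sequential ignorability. \emph{Biometrika} 105, 979--986.
\item Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. \emph{Biometrics} 58, 21--29.
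\item Hern\'an, M. A. and Robins, J. M. (2006). Instruments for causal inference: an epidemiologist's dream? \emph{Epidemiology} 17, 360--372.
\item Hirano, K., Imbens, G. W., Rubin, D. B. and Zhou, X.-H. (2000). Assessing the effect of an influenza vaccine in an encouragement design. \emph{Biostatistics} 1, 69--88.
\item Huang, Y. and Valtorta, M. (2006). Pearl's calculus of intervention is complete. \emph{Proc. UAI}.
\item Jiang, Z., Yang, S. and Ding, P. (2022). Multiply robust estimation of causal effects under principal ignorability. \emph{J. R. Statist. Soc. B} 84, 1423--1445.
\item Maiti, A., Ple\v{c}ko, D. and Bareinboim, E. (2025). Counterfactual identification under monotonicity constraints. \emph{Proc. AAAI}.
\item Park, S., Lu, W. and Yang, S. (2026). Sharp sensitivity bounds and maximin policy learning under violations of principal ignorability. arXiv:2611.33585.
\item Shpitser, I. (2013). Counterfactual graphical models for longitudinal mediation analysis with unobserved confounding. \emph{Cognitive Science} 37, 1011--1035.
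\item Shpitser, I. and Pearl, J. (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. \emph{Proc. AAAI}.
\item Shpitser, I. and Pearl, J. (2008). Complete identification methods for the causal hierarchy. \emph{J. Mach. Learn. Res.} 9, 1941--1979.
\item Stensrud, M. J., Robins, J. M., Sarvet, A., Tchetgen Tchetgen, E. J. and Young, J. G. (2023). Conditional separable effects. \emph{J. Am. Statist. Assoc.} 118, 2671--2683.
\item Tian, J. and Pearl, J. (2002). A general identification condition for causal effects. \emph{Proc. AAAI}.
\item Tong, J., Kahan, B., Harhay, M. O. and Li, F. (2025). Semiparametric principal stratification analysis beyond monotonicity. arXiv:2501.17514.
\end{list}}

\newpage
\begin{center}{\bf\Large Supplementary material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
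\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Section A.1 proves sufficiency. Section A.2 builds the models used for necessity, and Section A.3 proves necessity. Section A.4 treats randomized experiments. We repeatedly use three facts. Parents of vertices in $A$ lie in $A\cup\{Z\}$. Parents of vertices in $B$ lie in $B\cup\{Z,S\}$. A mediator can lie in $B$ only if there is a witness, namely the first vertex after $Z$ on a directed path to that mediator.

\section{Proofs of the Identification Results}

Fix an order of $V$ in which parents precede children. For $F\subseteq V$ and a configuration $x$, define
\[
Q[F](x)=\Pr\{f_v(x_{\pa(v)},E_v)=x_v\text{ for all }v\in F\}.
\]
Then $Q[V]$ is the observed distribution, and $Q[F]\ge Q[V]>0$. Write $F_{\le v}$ and $F_{<v}$ for initial segments of $F$. The following lemma is due to Tian and Pearl (2002).

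\begin{lemma}\label{lem:tian}
(i) $Q[F]$ is the product of $Q[D]$ over the districts $D$ of $G[F]$.
(ii) If $F'\subseteq F$ contains all parents in $F$ of its members, then $Q[F']$ is the sum of $Q[F]$ over $x_{F\setminus F'}$.
(iii) If $F'$ is a district of $G[F]$, then $Q[F']=\prod_{v\in F'}Q[F_{\le v}]/Q[F_{<v}]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tian}]
Part (i) is Assumption \ref{as:sem}. For (ii), sum out the vertices of $F\setminus F'$ from last to first. For (iii), each ratio equals $Q[F'_{\le v}]/Q[F'_{<v}]$ by (i), and the product telescopes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}, sufficiency]
Let $D$ be a district with no hedge. Start from $F=V$. Alternately replace $F$ by $D$ together with its ancestors in $G[F]$, and by the district of $G[F]$ that contains $D$. The process stops at a set that is either $D$ or a hedge for $D$, hence at $D$. By Lemma \ref{lem:tian}(ii) and (iii), each step computes the new $Q[F]$ from the old one. So $Q[D]$ is identified.

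Under (a), $\tau_u=0$.

Under (b), $U$ is a function of the errors in $A$ and $\tau_u$ is a function of those in $B$. They are independent, so $ACE_u=E\{Y(1,s_1)\}-E\{Y(0,s_0)\}$. The law of $Y(z,s)$ is a margin of $Q[B]$, which is a product of identified factors.

Under (c), solve the equations of $A\cup B$ with the input $z'$ for the children of $Z$ in $A$ and the input $z$ for the children of $Z$ in $B$. This is well defined because there is no witness. The solution has $S=S(z')$ and $Y=Y\{z,S(z')\}$. No district is recanting, so each district receives a single value of $Z$. The law of the solution is therefore $\prod_DQ[D]$, with each factor evaluated at its own value of $Z$. This identifies $\Psi(z,z',s)$ and $\Pr\{S(z')=s\}$, and \eqref{eq:N} gives $ACE_u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
By Lemma \ref{lem:tian}(ii) we may start the reduction from $F=W\cup\{Y\}$, with $Y$ last. We claim that at each step, $Q[F]$ is determined by the law of $W$ if $Y\notin F$, and that
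\[
Q[F](x)=\sum_{w}c(x_W,w)\Pr(Y=x_Y\mid W=w)\quad\text{if }Y\in F,
\]
where $c$ is determined by the law of $W$. This holds at the start. Summing over other variables preserves this form, and summing over $x_Y$ gives a function determined by the law of $W$. In Lemma \ref{lem:tian}(iii), the factors with $v\ne Y$ involve only sums over $x_Y$, and the factor with $v=Y$ is $Q[F]/\sum_{x_Y}Q[F]$. The claim follows by induction.

Exactly one district contains $Y$. Hence the formulas above have the form $ACE_u=\sum_wc_u(w)E(Y\mid W=w)$, with $c_u$ determined by the law of $W$. In case (c), this uses that $\pi_u$ is obtained by summing over $x_Y$. Take $w_u(w)=c_u(w)/\Pr(W=w)$.
\end{proof}

\section{Models Used in the Proof of Necessity}

Label the values of each variable other than $Y$ as $0,1,\ldots$. After an increasing affine transformation, the two smallest values of $Y$ are $0$ and $1$. Fix one of the conditions (I) and (II) of Assumption \ref{as:rich} that holds. Define a set $\mathcal R_v$ of maps from the values of $\pa(v)$ to the values of $v$ as follows.
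\begin{itemize}
\item Without Monotonicity, $\mathcal R_v$ contains all maps.
\item With Monotonicity and (I), $\mathcal R_v$ contains the maps that are nondecreasing in every parent.
\item With Monotonicity and (II), $\mathcal R_v$ contains all maps for $v\ne S$. The set $\mathcal R_S$ contains the maps with $r(0,x)\le r(1,x')$ for all $x,x'$, where the first argument is $Z$.
\end{itemize}
In the last two cases, any choice of maps gives $S(1)\ge S(0)$.

Each bidirected edge carries an independent finite hidden variable. Write $h$ for their values and $h_v$ for those adjacent to $v$. Given $h$, the vertices independently draw maps $r_v\in\mathcal R_v$ with probabilities $\theta_v(r_v\mid h_v)$. The parameter $\theta\in\Theta$ consists of these probabilities and the laws of the hidden variables.

In the interior of $\Theta$, Positivity holds because constant maps have positive probability. Also $\pi_u>0$, because with positive probability a directed path copies $Z$ and $S$ responds with $s_0$ and $s_1$.

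The \emph{kernel} of weights $\gamma(\cdot\mid h_v)$ on $\mathcal R_v$ is $\sum_r\gamma(r\mid h_v)\one\{r(x_{\pa(v)})=x_v\}$. Let $k_v$ be the kernel of $\theta_v$. The observed distribution is $\sum_h\Pr(h)\prod_vk_v$.

\begin{lemma}\label{lem:open}
As $\theta_v$ varies, $k_v$ fills a set with nonempty interior in the space of all conditional distributions of $v$ given its parents and $h_v$. Every function $g_v(x_v\mid x_{\pa(v)},h_v)$ that sums to zero over $x_v$ is the kernel of signed weights on $\mathcal R_v$ that sum to zero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:open}]
The first claim is clear when all maps are allowed. For nondecreasing maps, consider the positive kernels that are strictly stochastically increasing in each parent. For $\mathcal R_S$ under (II), consider the positive kernels for which every law with $Z=1$ strictly dominates every law with $Z=0$. Both sets are nonempty and open. For a kernel in either set, evaluating all conditional quantile functions at one uniform variable gives a random element of $\mathcal R_v$ with that kernel. The second claim follows from the first by linearity.
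\end{proof}

\begin{lemma}\label{lem:perturb}
Let $\theta$ be interior. Let $F_1,\ldots,F_J$ be pairwise intersecting vertex sets, each connected by its own bidirected edges. For $v\in F_j$, let $\gamma_v^j(\cdot\mid h_v)$ be signed weights on $\mathcal R_v$ that sum to zero. For all small $\varepsilon\ge0$, there is a model satisfying Assumption \ref{as:sem} in which $(h,r)$ has law
\[
\Pr(h)\Big\{\prod_v\theta_v+\varepsilon\sum_{j=1}^J\prod_{v\in F_j}\gamma_v^j\prod_{v\notin F_j}\theta_v\Big\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
Choose a bidirected spanning tree $T_j$ of $F_j$. For each $e\in T_j$, append an independent fair sign $\sigma_e^j$ to the hidden variable on $e$. Replace $\theta_v$ by
\[
\theta_v+\sum_{j:\,v\in F_j}\varepsilon^{1/|F_j|}\,\gamma_v^j\prod_{e\in T_j:\,e\ni v}\sigma_e^j ,
\]
which is a probability vector for small $\varepsilon$. Multiply over $v$, expand, and average over the signs. A term survives only if, for every $e\in T_j$, both or neither of its endpoints contribute the $j$th summand. So all of $F_j$ or none of it does. Since the sets intersect pairwise, at most one $j$ occurs in a surviving term.
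\end{proof}

The last lemma supplies simple models at which polynomials can be evaluated. Give each $v\in A\cup B$ an independent coin $\zeta_v\in\{0,1\}$. If $A$ and $B$ are linked, designate a \emph{shared coin}. It is the coin of some vertex of $A\cap B$ if there is one. Otherwise it is an extra coin, read from the hidden variable on a bidirected edge between $A$ and $B$. Let $\alpha$ and $\beta$ be the products of the coins of $A$ and of $B$, with the extra coin included in both.

\begin{lemma}\label{lem:circuit}
Suppose $Z$ or $S$ has a child in $B$. Let $c(z,s)\in\{0,1\}$ be a function of $z$ if $Z$ has a child in $B$, and of $s$ otherwise. If there is a witness, let $c=z$. For any $\varphi:\{0,1,2\}\to\{0,\ldots,K\}$, there are equations, with $\zeta_v$ entering only the equation of $v$, such that
\[
S(z)=\varphi\{z(1+\alpha)\},\qquad Y(z,s)=c(z,s)\beta .
\]
If $\varphi$ and $c$ are nondecreasing, the maps lie in the sets $\mathcal R_v$. Moreover, some nondecreasing binary function $\hat z$ of the parents of $S$ equals $z$ when $Z$ is set to $z$. Under (II) we take $\hat z=Z$.
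\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:circuit}]
Define $\alpha_v=\zeta_v\prod_{w\in\pa(v)\setminus\{Z,S\}}\alpha_w$, multiplied by the extra coin at the two ends of its edge. Then $\alpha_S=\alpha$ and $\alpha_Y=\beta$. Let the vertices of $A\setminus\{S\}$ that are not mediators take the value $\alpha_v$.

Under (I), let each mediator take the value $z(1+\alpha_v)$. A mediator, or $S$, can compute this from its parents. It reads $z$ from $Z$, or as $\one(x_w\ge1)$ from a mediator parent $w$. When $z=1$, it reads $\alpha_w$ as $\one(x_w\ge2)$ from mediator parents and as $\one(x_w\ge1)$ from its other parents in $A$. Under (II), let each mediator take the value $z\alpha_v$. Then $S$ computes $z(1+\alpha)$ using the arrow $Z\to S$.

Let each vertex of $B\setminus A$ multiply its coins and one bit from each parent in $B$. That bit is $z\alpha_w$ for a mediator $w$, and $\one(x_w\ge1)$ otherwise. If $Z$ has a child in $B$, the children of $Z$ in $B\setminus A$ also multiply by $c$. If not, the children of $S$ in $B$ do so. Mediators lie in $B$ only when $c=z$, so $Y=c\beta$. Every operation other than $\varphi$ and $c$ is nondecreasing, and $S(0)=\varphi(0)$ is constant. This gives the claim about $\mathcal R_v$.
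\end{proof}

\section{Proof of Necessity}

\begin{proof}[Proof of Proposition \ref{prop:generic} and of necessity in Proposition \ref{prop:main}]
In each case below, we apply Lemma \ref{lem:perturb} without changing the observed distribution. The numerator $E\{\one(U=u)\tau_u\}$ and the proportion $\pi_u$ become $N+\varepsilon N'$ and $\pi+\varepsilon\pi'$. Their ratio is nonconstant in $\varepsilon$ exactly when
\[
\Gamma=N'\pi-N\pi'\ne0 .
\]
The quantity $\Gamma$ will be a polynomial in $\theta$. It suffices to show that it is not identically zero on $\Theta$, since its zero set then has measure zero.

Because (a) fails, there is a function $c$ as in Lemma \ref{lem:circuit} with $c(1,s_1)=1$ and $c(0,s_0)=0$. It can be taken nondecreasing under Monotonicity. With this choice, $\tau_u=\beta$. Reversing the order of the values of all variables exchanges the strata $(K,K)$ and $(0,0)$. So for regular $u$ we may assume $u=(0,0)$, or $u=(1,0)$ with $K=1$. Since (b) and (c) fail, one of the following four cases occurs.

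\medskip\noindent\emph{Case 1: $A$ and $B$ are linked, and $u$ is not regular.}
Choose $s_0'\ne s_0$ and $s_1'\ne s_1$. Under Monotonicity, require $\max(s_0,s_0')\le\min(s_1,s_1')$. This is possible because then $K\ge2$ and $u\notin\{(0,0),(K,K)\}$:
\begin{itemize}
\item if $s_0=0$, take $s_0'=1$ and $s_1'\in\{1,\ldots,K\}\setminus\{s_1\}$;
\item if $s_0>0$ and $s_1=K$, take $s_1'=K-1$ and $s_0'\in\{0,\ldots,K-1\}\setminus\{s_0\}$;
\item otherwise take $s_0'=s_0-1$ and $s_1'=s_1+1$.
\end{itemize}
Let $[i,j]$ denote unit mass on the map that returns $i$ when $\hat z=0$ and $j$ when $\hat z=1$. Perturb only $S$, by
\[
\gamma_S=[s_0,s_1]+[s_0',s_1']-[s_0,s_1']-[s_0',s_1].
\]
All four maps lie in $\mathcal R_S$. The kernel of $\gamma_S$ is zero, so no observed or interventional distribution changes.

Evaluate $\Gamma$ at the model of Lemma \ref{lem:circuit} with a fair shared coin and all other coins equal to one. Let $\varphi(0)=s_0$, and let $\varphi(1),\varphi(2)$ be $s_1,s_1'$ in increasing order. Then $\tau_u=\alpha$ is the shared coin, and $U=u$ for exactly one of its two values. So $\pi=1/2$ and $N\in\{0,1/2\}$. Only the first map in $\gamma_S$ gives $U=u$, so $\pi'=1$ and $N'=1/2$. Hence $\Gamma=\pm1/4$.

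\medskip\noindent\emph{Case 2: $u$ is regular, and there is a witness $L$.}
Now let $[i,j]$ denote unit mass on the map for $L$ that returns $i$ when $Z=0$ and $j$ when $Z=1$. Perturb only $L$, by
\[
\gamma_L=[0,1]+[1,2]-[0,2]-[1,1]\ \text{ under (I)},\qquad
\gamma_L=[0,0]+[1,1]-[0,1]-[1,0]\ \text{ under (II)}.
\]
The kernel is again zero. Since $\pi=E(I_u)$ involves only single-arm probabilities, $\pi'=0$. As $\pi$ is a nonzero polynomial, it suffices to find a point with $N'\ne0$.

Choose a directed path from $L$ to $Y$ within $B$. Under (I), let the mediators that descend from $L$ copy its value. Let the remaining vertices of the path carry $\one(L\ge1)$, so that $Y=\one(L\ge1)$, and let $S=K\one(L\ge2)$. Under (II), copy $L$ along this path and along a directed path to $S$, and let $Y=L$ and $S=KZL$. All these maps are allowed. Summing $I_u\tau_u$ against $\gamma_L$ gives, under either condition, $N'=1$ for $u=(0,0)$ and $N'=-1$ for $u=(1,0)$.

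\medskip\noindent\emph{Preparation for Cases 3 and 4.}
If there is no witness, then
\begin{equation}\label{eq:poly}
\Psi(z,z',s)=\sum_h\Pr(h)\sum_{x_{A\cup B}:\,x_S=s}x_Y\prod_{v\in A\cup B}k_v(x_v\mid x_{\pa(v)},h_v),
\end{equation}
where $Z$ is set to $z'$ in the kernels of $A$ and to $z$ in those of $B\setminus A$. Omitting $x_Y$ gives $\Pr\{S(z')=s\}$, and we may take $z=z'$ there. Perturb a district $D$ by weights with kernels $g_v$. The coefficient of $\varepsilon$ in \eqref{eq:poly} is obtained by replacing $k_v$ with $g_v$ for every $v\in D$.

Thus, for regular $u$ and fixed $g_v$, the quantity $\Gamma$ is a polynomial in the kernels and the hidden laws. By Lemma \ref{lem:open}, it is nonzero on $\Theta$ as soon as it is nonzero at \emph{some} kernels, whether or not these are monotone.

We evaluate it at the kernels of Lemma \ref{lem:circuit}, with a randomized $\varphi$. Let $S$ equal a value $s^*$ with probability $z(1+\alpha)/2$, and another fixed value otherwise. Let $t_v=E(\zeta_v)$. The kernel of $v$ is affine in $t_v$, and we take $g_v$ to be its derivative. Replacing $k_v$ by $g_v$ on $D$ is then the same as applying $\partial_D=\prod_{v\in D}\partial/\partial t_v$.

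Put $a=E(\alpha)$, $b=E(\beta)$ and $e=E(\alpha\beta)$. These are the products of the coin means over $A$, $B$ and $A\cup B$, respectively, including the extra coin. When $A$ and $B$ are linked, set all means to one except that of the shared coin, which is $1/2$. At this point,
\begin{equation}\label{eq:deriv}
a=b=e=\tfrac12,\qquad \partial_De=\lambda,\qquad \partial_Da=\lambda\one(D\subseteq A),\qquad \partial_Db=\lambda\one(D\subseteq B),
\end{equation}
where $\lambda$ is $1$ or $1/2$.

\medskip\noindent\emph{Case 3: $u$ is regular, there is no witness, and a district $D$ is recanting.}
Here $A$ and $B$ are linked, and $D$ contains distinct children $v_A\in A$ and $v_B\in B$ of $Z$. Use the kernels $g_v$ above with $c\equiv1$ and $s^*=0$, but multiply $g_{v_A}$ by $x_Z$ and $g_{v_B}$ by $1-x_Z$.

The product of the $g_v$ vanishes whenever $v_A$ and $v_B$ receive the same value of $Z$. If a vertex of $D$ is intervened on, its weights sum to zero. So no observed or interventional distribution changes, and $\pi'=0$. Among the terms of \eqref{eq:N}, only $\Psi(0,1,0)$ changes. Hence $\Gamma=\pm\pi\Psi'(0,1,0)$.

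At the chosen kernels, $\Psi(0,1,0)=(b+e)/2$. By \eqref{eq:deriv}, $\Psi'(0,1,0)\ge\lambda/2>0$. So $\Gamma$ is a product of two nonzero polynomials.

\medskip\noindent\emph{Case 4: a district $D$ has a hedge $F$. In addition, either $A$ and $B$ are not linked and $D\subseteq B$, or they are linked, $u$ is regular and there is no witness.}
Perturb $D$ by the kernels $g_v$. This changes the observed distribution, and we cancel the change with perturbations on $F$.

Assign to each $w\in F\setminus D$ a child $\mathrm{ch}(w)\in F$. For every configuration $\xi$ of $F\setminus D$, choose values $\xi_v'\ne\xi_v$. For $v\in F$, define
\[
g_v^\xi=\prod_{w:\,\mathrm{ch}(w)=v}\one(x_w=\xi_w)\times
\begin{cases}
g_v,&v\in D,\\
k_v(\xi_v\mid x_{\pa(v)},h_v)\{\one(x_v=\xi_v)-\one(x_v=\xi_v')\},&v\in F\setminus D,
\end{cases}
\]
where $k_v$ belongs to the interior point $\theta$ being perturbed. Each $g_v^\xi$ depends only on $x_v$, the parents of $v$ and $h_v$, and it sums to zero over $x_v$. The product over $v\in F$ vanishes unless $x_{F\setminus D}=\xi$. Therefore
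\[
\sum_\xi\prod_{v\in F}g_v^\xi=\prod_{v\in D}g_v\prod_{v\in F\setminus D}k_v .
\]
Apply Lemmas \ref{lem:open} and \ref{lem:perturb} with the set $D$ and one copy of $F$ for each $\xi$, reversing the sign of one factor in each copy. By the last display, the observed distribution is unchanged.

The set $F$ is connected by bidirected edges and strictly contains the district $D$, so it has a vertex outside $A\cup B$. Summing over the map of that vertex removes every $F$ term. Thus $N'$ and $\pi'$ come only from the perturbation on $D$.

Use the function $c$ with $\tau_u=\beta$. If $A$ and $B$ are not linked, then $ACE_u=E(\tau_u)$ in every perturbed model. This is affine in $\varepsilon$, and its slope is a polynomial in the kernels and hidden laws. At the chosen kernels with all coin means equal to one, the slope is $\partial_Db=1$. So $\Gamma$, which is $\pi^2$ times the slope, is a nonzero polynomial.

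If they are linked, take $s^*=0$ for $u=(0,0)$ and $s^*=1$ for $u=(1,0)$. Given the coins, $I_u$ has mean $(1+\alpha)/2$. So $\pi=(1+a)/2$ and $N=(b+e)/2$. By \eqref{eq:deriv}, $\pi=3/4$, $N=1/2$, $N'\ge\lambda/2$ and $\pi'\le\lambda/2$. Hence $\Gamma\ge\lambda/8>0$.

\medskip
All perturbed models use only maps in the sets $\mathcal R_v$. They therefore satisfy Monotonicity when it is assumed, and claim (i) follows. Under the hypothesis of claim (ii), one of Cases 1--3 occurs, and these leave all interventional distributions unchanged.
\end{proof}

\section{Proofs for Randomized Experiments}

\begin{proof}[Proof of Corollary \ref{cor:rct}]
A hedge for a district $D$ cannot contain $Z$, which has no bidirected edges. Its vertices are ancestors of $D$ or members of $D$, so they lie in $A\cup B$. This contradicts the maximality of $D$. Hence there are no hedges, and (c) holds for all three strata if no district is recanting. If one is recanting, then $Z$ has a child in $B$ and the sets $A$ and $B$ are linked. So (a), (b) and (c) all fail.
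\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rct}]
Give the input $z'$ to the equations in $C$ and the input $z$ to those in $\bar C$. No district is recanting, so this is the system used in Section A.1. Its solution has $S=S(z')$ and $Y=Y\{z,S(z')\}$.

The error vectors $E_C$ and $E_{\bar C}$ are independent. Reveal the variables in order. We claim that, given the revealed values, the two vectors remain independent. We also claim that the conditional law of $E_C$ has a version that does not involve $z$, and that of $E_{\bar C}$ has a version that does not involve $z'$. Indeed, revealing a variable in $C$ conditions $E_C$ on a function of $E_C$, the earlier values and $z'$, and leaves $E_{\bar C}$ untouched. The case of $\bar C$ is symmetric. In standard Borel spaces the conditional laws can be chosen measurably in the earlier values, so the claims follow by induction.

Consequently, each $v\in C$ has the same conditional law given its predecessors as in arm $z'$, and each $v\in\bar C$ has the same as in arm $z$. By absolute continuity and induction, the law of the variables other than $Y$ in this system is equivalent to their law in either arm. So the choice of versions does not matter, and the solution has density
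\[
\prod_{v\in C}q_{z'}(v\mid\cdot)\prod_{v\in\bar C}q_z(v\mid\cdot).
\]
Divide by the density in arm $z$ if $Y\notin C$, and by the density in arm $z'$ if $Y\in C$. The factor for $Y$ cancels, which gives the four formulas. The expectations exist because, under Monotonicity, $\Psi(1,0,1)=E[Y(1)\one\{U=(1,1)\}]$ and $\Psi(0,1,0)=E[Y(0)\one\{U=(0,0)\}]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strong}]
The proportions $\pi_{00}$ and $\pi_{10}$ are identified, and so is $N_{00}+N_{10}=E\{Y(1)-Y(0)\}$. It therefore suffices to consider $u=(0,0)$, for which the only unknown term in \eqref{eq:N} is $\Psi(0,1,0)$.

Suppose no district is recanting. The term $\Psi(0,1,0)$ involves the factors $Q[D]$ only at configurations with $x_S=0$. These have positive probability in both arms. Lemma \ref{lem:tian}(iii), applied to $F=A\cup B$, identifies the factors there.

Suppose instead that a district is recanting. Work under (II), with $\mathcal R_S$ replaced by the set of all maps that vanish at $Z=0$. Lemma \ref{lem:open} then holds for $S$ among kernels that put all mass on $S=0$ when $Z=0$. Case 2 applies unchanged, because the map $S=ZL$ is allowed. In Case 3, redefine $S$ to be zero when $Z=0$. This does not affect $\Psi(0,1,0)$ or $\Psi'(0,1,0)$, which use the kernel of $S$ only at $Z=1$. In both cases $ACE_{00}$ is not identified.
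\end{proof}

\end{document}
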